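\documentclass[11pt]{amsart}
\usepackage[margin=1.00in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{set}[theorem]{Setting}

\newcommand\sO{{\mathcal O}}
\newcommand\sH{{\mathcal H}}
\newcommand\rp{{\mathbf P}}
\newcommand\rz{{\mathbf Z}}
\newcommand\rat{{\mathbf Q}}
\newcommand\rr{{\mathbf R}}
\newcommand\rc{{\mathbf C}}
\newcommand\rf{{\mathbf F}}
\newcommand\rd{{\mathbf D}}
\newcommand\Ah{\widehat{A}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Fr}{Fr}

\title{Fourier--Mukai transforms of real loci}
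\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a derived equivalence between smooth projective real varieties with trivial
canonical bundle carries the fundamental class of one real locus to that of the other, up to
sign. By passing to canonical covers we show that every derived equivalence of smooth projective
real varieties preserves the integral over the real locus of each pluricanonical density. This is
the analogue at the real place, in all dimensions, of the conjectural derived invariance of zeta
functions. Over a finite field we show that only standard equivalences commute with Frobenius.
\end{abstract}

\maketitle

\section{Introduction}

How much of the arithmetic of a variety is recorded by its derived category? Honigs, Lombardi and
Tirabassi \cite{HLT}, following Lieblich and Olsson \cite{LO}, study Fourier--Mukai partners of
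abelian and $K3$ surfaces in positive characteristic. One of their motivations is the expectation,
implied by Orlov's conjecture on motives \cite{Or2}, that partners over a finite field have the
same zeta function. Honigs proved this for abelian varieties and in dimension at most three
\cite{Ho1,Ho2}. The obstacle in general is that a Fourier--Mukai transform mixes cohomological
degrees.

The question can be asked at every place of a number field. Suppose that $X$ has dimension $n$ over
a local field $K$ with residue field $\rf_q$, and has a smooth projective model $\mathcal X$ with a
nowhere vanishing relative $n$-form $\Omega$. Then Weil's formula \cite{We} reads
$$\int_{X(K)}|\Omega|\;=\;q^{-n}\,\#\mathcal X(\rf_q).$$
So for such varieties one is asking whether derived equivalences preserve volumes. In this paper we
answer this question at the real place, in all dimensions. The reason for the answer is that the
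real locus itself is preserved, as a homology class.

If $\omega_X$ is trivial, a real volume form orients $X(\rr)$. This defines a class
$[X(\rr)]\in H^n(X(\rc),\rat)$, which is canonical up to one global sign.

\begin{theorem}\label{main1}
Let $\Phi:\rd(X)\to\rd(Y)$ be an equivalence of derived categories of smooth projective real
varieties with trivial canonical bundle. Then the cohomological Fourier--Mukai transform satisfies
$$\Phi^H\big([X(\rr)]\big)\;=\;\pm\,[Y(\rr)]\qquad\mbox{in }H^*(Y(\rc),\rat).$$
\end{theorem}

Since $\Phi^H$ preserves the Mukai pairing, it follows that
$\int_{Y(\rr)}\Phi^H(\alpha)=\pm\int_{X(\rr)}\alpha$ for every class $\alpha\in H^*(X(\rc),\rc)$.

Now let the canonical bundle be arbitrary. An equivalence induces an isomorphism $s\mapsto s'$ of
canonical rings \cite{Or1}, which we normalize by Serre duality (see \S\ref{forms}). A form
$s\in H^0(X,\omega_X^{m})$ defines a density $|s|^{1/m}$ on $X(\rr)$.

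\begin{theorem}\label{main2}
Let $\Phi:\rd(X)\to\rd(Y)$ be an equivalence of derived categories of smooth projective real
varieties. Then for every $m\geq1$ and every $s\in H^0(X,\omega_X^{m})$ we have
$$\int_{X(\rr)}|s|^{1/m}\;=\;\int_{Y(\rr)}|s'|^{1/m}.$$
\end{theorem}

Corollary \ref{measure} refines this to an equality of measures on the image of each
pluricanonical map. The case $m>1$ is already needed for Enriques and hyperelliptic surfaces.

The closest published results concern special classes of varieties. Hassett and Tschinkel \cite{HT}
use lattice theory to show that derived equivalent real $K3$ surfaces have diffeomorphic real loci.
Groechenig, Wyss and Ziegler \cite{GWZ} compare $p$-adic volumes of dual abelian varieties. In
arbitrary dimension, Abuaf \cite{Ab} obtains derived invariants of complex varieties from
signatures of Hermitian forms on Hochschild homology.

Our proof uses a family of Hermitian forms. Let $P$ be the kernel of $\Phi$, and let $P_y$ be its
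restriction to $X\times\{y\}$ for $y\in Y(\rc)$. Serre duality and complex conjugation $\sigma$
make ${\rr}\!\Hom(P_{\sigma y},P_y)$ a Hermitian complex, and we compute the signature of this
family in two ways. On the one hand the complex is acyclic unless $y$ is real, and in the
directions normal to $Y(\rr)$ it is a Koszul complex to first order. This produces $[Y(\rr)]$. On
the other hand the signature is an equivariant index for an involution covering $\sigma$ on
$X(\rc)$, so it localizes on $X(\rr)$. This produces $\Phi^H([X(\rr)])$.

Several of the ideas come from elsewhere. Signatures of families go back to Lusztig \cite{Lu}, and
the families index theorem is the usual tool for the Nahm transform \cite{BvB}. Hermitian forms on
real varieties are related to equivariant $K$-theory in \cite{KSW}. In physics $[X(\rr)]$ is the
charge of an orientifold plane \cite{BH}. To pass from Theorem \ref{main1} to Theorem \ref{main2} we
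remove a pluricanonical divisor, as in Toda \cite{To}, and lift the kernel to canonical covers, as
in Bridgeland--Maciocia \cite{BM}. For this reason the index computation is done on
quasi-projective varieties.

We do not settle the question at the finite places. Every real equivalence commutes with $\sigma$.
In the last section we show that the situation is the opposite for the $q$-power Frobenius morphism
$\Fr$, which determines the variety.

\begin{theorem}\label{main3}
Let $\Phi:\rd(X)\to\rd(Y)$ be an equivalence of derived categories of smooth projective varieties
over $\rf_q$. Then $\Phi\circ\Fr_X^*\simeq\Fr_Y^*\circ\,\Phi$ if and only if, up to shift,
$\Phi\simeq f_*(-)\otimes L$ for an isomorphism $f:X\to Y$ and a line bundle $L$ with
$L^{q-1}\simeq\sO_Y$.
\end{theorem}

\subsection*{Notation}
Varieties are geometrically integral, $\rd(X)$ is the bounded derived category of coherent sheaves,
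and equivalences are exact and linear over the ground field. The projections from a product are
$p_1$ and $p_2$. Hermitian forms are antilinear in the first variable. We denote by $\psi$ the
operator on even cohomology which is multiplication by $2^j$ in degree $2j$, so that the Adams
operation $\psi^2$ satisfies $\ch\circ\,\psi^2=\psi\circ\ch$.

\section{Background material}

\subsection{Fourier--Mukai transforms and pluricanonical forms}\label{forms}
We refer to \cite{Or1} and \cite[Chapters 4--7]{Huy} for general facts on Fourier--Mukai
transforms. Let $\Phi:\rd(X)\to\rd(Y)$ be an equivalence of smooth projective real varieties. Then
$X$ and $Y$ have the same dimension $n$, and $\Phi$ has a kernel $P\in\rd(X\times Y)$, unique up to
isomorphism. The same kernel defines an equivalence in the opposite direction, and both functors
remain equivalences over $\rc$.

Write $S_X$ and $S_Y$ for the Serre functors. There is a canonical isomorphism
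$\Phi S_X\simeq S_Y\Phi$, under which $\Phi$ preserves the Serre traces
$\Tr:\Ext^n(E,E\otimes\omega)\to\rr$. By uniqueness of kernels there is an isomorphism
$$\theta:\;P\otimes p_1^*\omega_X\longrightarrow P\otimes p_2^*\omega_Y,$$
which is unique up to a real scalar. The isomorphism of functors induced by $\theta$ differs from
the canonical one by an automorphism of the identity functor of $\rd(X)$. Such an automorphism acts
on all coherent sheaves by a single scalar, and we normalize $\theta$ so that this scalar is $1$.

Convolution with $P$ identifies $H^0(X,\omega_X^m)$ with $\Hom(P,P\otimes p_1^*\omega_X^m)$, and
similarly for $Y$. We define $s'\in H^0(Y,\omega_Y^m)$ by
\begin{equation}\label{sprime}
\theta^{m}\circ s\;=\;s'\qquad\mbox{in }\Hom(P,P\otimes p_2^*\omega_Y^m).
\end{equation}
The map $s\mapsto s'$ is an isomorphism of graded rings. Sign conventions for traces affect it only
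by signs, which are irrelevant to us.

The equivalence $\Phi^{-1}$ induces the inverse map. Indeed, the two normalized isomorphisms
$\theta$ compose to a scalar, which can be read off on a skyscraper sheaf $\sO_x$. On any object a
normalized $\theta$ differs from the canonical isomorphism by a unipotent automorphism. The
endomorphism rings of $\sO_x$ and $\Phi(\sO_x)$ are fields, so the scalar is $1$.

\subsection{Kodaira--Spencer classes}\label{KS}
For complex points $x$ and $y$ we write $P_x$ and $P_y$ for the derived restrictions of $P$ to
$\{x\}\times Y$ and $X\times\{y\}$. We write $\kappa$ for the Kodaira--Spencer maps of both
families. Up to sign they are the maps induced by the two Fourier--Mukai functors on the groups
$\Ext^1$ of skyscraper sheaves \cite[Lemma 4.4]{Br}. Hence $\Ext^*(P_{y'},P_y)=0$ for $y'\neq y$,
and $\kappa$ induces an isomorphism of algebras $\Lambda^*T_yY\simeq\Ext^*(P_y,P_y)$. As $\Phi$
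preserves Serre traces, we also have
\begin{equation}\label{trace}
\Tr\big(\theta_x(\xi)\,\kappa(v_1)\cdots\kappa(v_n)\big)\;=\;\pm\,\xi(v_1,\dots,v_n)
\qquad\mbox{for }\xi\in\omega_{X}|_x\mbox{ and }v_i\in T_xX,
\end{equation}
with a sign depending only on $n$.

\subsection{Volume forms and real loci}\label{volume}
Let $U$ be a smooth quasi-projective real scheme of pure dimension $n$, with a smooth projective
compactification $\overline U$ whose boundary has simple normal crossings. A \emph{finite volume
form} on $U$ is a nowhere vanishing $n$-form $\Omega_U$, defined over $\rr$, which is regular on
$\overline U$.

We use the following facts of mixed Hodge theory \cite{PS}. The Hodge filtration satisfies
$F^jH^k_c(U(\rc))=0$ if $j>\min(k,n)$. Moreover $F^nH^n_c(U(\rc))=H^0(\overline U_\rc,\omega)$, and
this space injects into $H^n(U(\rc),\rc)$. In particular $\Omega_U$ defines a class $[\Omega_U]$
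with compact support.

We orient $U(\rr)$ by $\Omega_U$. Each connected component $C$ of $U(\rr)$ is a closed submanifold
of $U(\rc)$. It has a Poincar\'e dual class $[C]\in H^n(U(\rc),\rat)$, and
\begin{equation}\label{pairing}
\big\langle [C],[\Omega_U]\big\rangle\;=\;\int_C|\Omega_U|\;>\;0.
\end{equation}
Multiplication by $\sqrt{-1}$ identifies $TC$ with the normal bundle of $C$, and
$T_U|_C=TC\otimes\rc$. If $\pm x_j$ are the nonzero Chern roots of this bundle, then
\begin{equation}\label{todd}
\sqrt{\td(U)}\,\big|_C\;=\;\prod_j\frac{x_j/2}{\sinh(x_j/2)}\;=\;\Ah(C),
\qquad\quad \psi\Ah(C)\;=\;\prod_j\frac{x_j}{\sinh x_j}.
\end{equation}

\subsection{The equivariant index theorem for families}\label{indexsec}
Let $M$ be a complete spin manifold of dimension $4l$. Let $\sigma$ be an isometric involution of
$M$ whose fixed locus $M^\sigma$ has pure dimension $2l$. Let $g_0$ be an even unitary involution of
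the spinor bundle $\mathbf S$ which covers $\sigma$ and is compatible with Clifford multiplication.
We orient the normal bundle of $M^\sigma$, and hence $M^\sigma$, by requiring that $g_0$ act along
$M^\sigma$ as the chirality operator of the normal bundle.

Let $S$ be a compact manifold with boundary. Let $\sH$ be a $\rz/2$-graded Hermitian bundle on
$M\times S$ with an even unitary involution $g_1$ covering $\sigma\times{\rm id}$, and put
$g=g_0\otimes g_1$. Let $T$ be a bounded odd self-adjoint endomorphism of $\sH$ which commutes with
$g_1$ and is uniformly invertible outside a compact set. It defines a class $[\sH,T]$ in equivariant
$K$-theory with compact supports, and it acts on $\mathbf S\otimes\sH$ by the Koszul rule.

Finally let $D^0_y$, for $y\in S$, be odd, symmetric, $g$-invariant first order operators on
$\mathbf S\otimes\sH_y$ with the symbol of a Dirac operator. Assume that locally on $S$ they vary by
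a norm-continuous family of bounded endomorphisms, and that the same holds for $T$. Assume also that
the endomorphism $D^0T+TD^0$ tends to zero at infinity. On a space with trivial action we write
$\tr_g$ for the invariant minus the anti-invariant part of an equivariant $K$-class.

\begin{theorem}[Atiyah--Segal--Singer]\label{index}
The operators $D_y=D^0_y+T$ form an equivariant family of self-adjoint Fredholm operators, and
$$\ch(\tr_g\ind D)\;=\;\pm\int_{M^\sigma}\ch\big(\tr_{g_1}[\sH,T]\big)\,\Ah(M^\sigma)
\prod_{j=1}^{l}\frac1{2\cosh(z_j/2)}\qquad\mbox{in }H^*(S,\rat).$$
Here $\pm z_j$ are the Chern roots of the complexified normal bundle, and the sign depends only on
$l$.
\end{theorem}

For compact $M$ this is the index theorem for families \cite{AS4} combined with the fixed point
formula \cite{AS2,AS3} (see also \cite[III.14, III.15]{LM}). In general, self-adjointness and the
Fredholm property are given by \cite{Ch} and \cite{An}. The formula then reduces to the compact case
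by the relative index theorem \cite{GL,Bu}. For this one multiplies $T$ by a large constant and
doubles an invariant compact domain outside which $T$ is invertible. Only the compact case is needed
for Theorem \ref{main1}.

\section{A family of Hermitian complexes}

In this section and the next we work with the following data.

\begin{set}\label{sett}
Let $U$ and $V$ be smooth quasi-projective real schemes of pure dimension $n$, with finite volume
forms $\Omega_U$ and $\Omega_V$. Let $P\in\rd(U\times V)$ be an object whose support $Z$ is proper
over both factors. We assume the following at all complex points.
\begin{enumerate}
\item[$(H_1)$.] $\Ext^*(P_{y'},P_y)=0$ for $y'\neq y$.
\item[$(H_2)$.] The map $\kappa$ induces an isomorphism of algebras
$\Lambda^*T_yV\simeq\Ext^*(P_y,P_y)$.
\item[$(H_3)$.] $\Tr\big(\Omega_V\,\kappa(v_1)\cdots\kappa(v_n)\big)=\pm\,\Omega_U(v_1,\dots,v_n)$
for $v_i\in T_xU$, with a fixed sign.
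\end{enumerate}
We put $\Phi^H(\alpha)=p_{2*}\big(p_1^*\alpha\cdot\ch(P)\sqrt{\td(U\times V)}\big)$, where $\ch(P)$
is taken with support in $Z$.
\end{set}

\begin{theorem}\label{signed}
Assume Setting \ref{sett}. Then there are signs $\epsilon_C$, indexed by the connected components
$C$ of $V(\rr)$, such that
$$\Phi^H\big([U(\rr)]\big)\;=\;\sum_C\epsilon_C\,[C].$$
\end{theorem}

The proof occupies this section. Let $E$ be a real elliptic curve with $E(\rr)$ connected. By the
K\"unneth formula the data $(U\times E,V\times E,P\boxtimes\sO_{\Delta_E})$ are again as in Setting
\ref{sett}, and the theorem for them implies the theorem for $(U,V,P)$. So we may assume that $n=2l$
is even.

Put $M=U(\rc)$ and $\overline M=\overline U(\rc)$. Since $Z$ is proper over $V$, we can extend $P$
by zero to $\overline U\times V$. We represent it there by a bounded complex $(P^\bullet,\delta)$ of
vector bundles defined over $\rr$.

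\subsection{The Hermitian form}
For $y\in V(\rc)$ let $\sH_y$ be the complex of bundles
$\mathcal Hom^\bullet(P^\bullet_{\sigma y},P^\bullet_y)$, with differential $\delta_{\sH}$. Let
$A_y$ be the space of compactly supported smooth $(0,*)$-forms on $M$ with values in $\sH_y$. We
grade it by total degree and give it the differential $d=\bar\partial+\delta_{\sH}$. As $P_y$ has
compact support, the cohomology of $A_y$ is $\Ext^*(P_{\sigma y},P_y)$.

Pulling back by $\sigma$ and conjugating sends $a\in A_y$ to an element $\bar a\in A_{\sigma y}$.
This operation is antilinear and involutive, and it respects $d$ and composition. For $a,b\in A_y$ of
degrees $k$ and $n-k$ we set
$$\beta(a,b)=\int_M\Omega_U\wedge\str(\bar a\circ b),\qquad\quad
h(a,b)=e_k\,\beta(a,b),\qquad\quad e_k=\sqrt{-1}^{\,l+k(k-1)}.$$
Elements whose degrees do not add up to $n$ are declared orthogonal.

\begin{prop}\label{herm}
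The form $h$ is Hermitian, and both $\bar\partial$ and $\delta_{\sH}$ are skew-adjoint for $h$.
\end{prop}

\begin{proof}
As $n$ is even, $\sigma$ preserves the orientation of $M$. Since
$\overline{\sigma^*\Omega_U}=\Omega_U$, we get
$$\overline{\beta(a,b)}=\int_M\Omega_U\wedge\str(a\circ\bar b)=(-1)^k\beta(b,a).$$
Together with $e_{n-k}=(-1)^k\bar e_k$ this gives the first claim. Now let $a$ have degree $k$ and
let $d'$ be $\bar\partial$ or $\delta_{\sH}$. Then $\beta(d'a,b)=-(-1)^k\beta(a,d'b)$, by Stokes'
theorem in the first case and because $\str$ kills supercommutators in the second. As
$e_{k+1}=(-1)^ke_k$, the second claim follows.
\end{proof}

\subsection{The operators}\label{operators}
Choose conjugation invariant Hermitian metrics on the bundles $P^i$ and on $\overline M$. If
$M\neq\overline M$, multiply the metric of $M$ by an invariant function $\geq1$ which tends to
infinity fast enough to make $M$ complete. We form $L^2$ products on $A_y$ using the Riemannian
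measure multiplied by the pointwise norm of $\Omega_U$.

Define $\Gamma$ by $h(a,b)=\langle\Gamma a,b\rangle$. This is a complex linear bundle map covering
$\sigma$, and it sends degree $k$ to degree $n-k$. The pairings
$\Lambda^{0,r}\times\Lambda^{0,n-r}\to\Lambda^{0,n}$ and $\str$ identify each factor isometrically
with the dual of the other. So $\Gamma$ is unitary once the measure is scaled by a suitable constant.
By Proposition \ref{herm} it is also self-adjoint, so $\Gamma^2=1$. The same proposition shows that
$\Gamma$ anticommutes with
$$D^0=\bar\partial+\bar\partial^*\qquad\mbox{and}\qquad T=\delta_{\sH}+\delta_{\sH}^*.$$
Hence the involution $g=(-1)^{\deg}\,\Gamma$ commutes with both. We put $D=D^0+T=d+d^*$.

Fix a compact domain $S\subset V(\rc)$ with smooth boundary. The form $\Omega_U$ gives $M$ a spin
structure with spinor bundle $\mathbf S=\Lambda^{0,*}$, and up to a constant factor $D^0$ has the
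symbol of a Dirac operator. The endomorphism $T$ is smooth on $\overline M\times S$ and invertible
near $(\overline M\smallsetminus M)\times S$. The anticommutator $D^0T+TD^0$ is the sum of the wedge
product with $\bar\partial(\delta_{\sH}^*)$ and its adjoint. It tends to zero at infinity, because
$\bar\partial(\delta_{\sH}^*)$ is a smooth one-form on $\overline M$. For the same reason, in local
unitary trivializations over $S$, the operators vary by a smooth family of bounded endomorphisms.
Thus the analytic hypotheses of \S\ref{indexsec} hold.

\begin{prop}\label{kernel}
Orthogonal projection induces an isomorphism $\Ext^*(P_{\sigma y},P_y)\simeq\ker D_y$.
\end{prop}

\begin{proof}
On $\overline M\smallsetminus{\rm Supp}\,P_y$ the complex $\sH_y$ has a smooth contracting homotopy
$c$. The supercommutator $w=[d,c]=1+\bar\partial c$ has order zero and commutes with $d$. It is
invertible because $\bar\partial c$ is nilpotent. Let $\chi$ be a smooth function on $\overline M$
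which vanishes near ${\rm Supp}\,P_y$ and equals $1$ near $\overline M\smallsetminus M$. Then
$K=\chi cw^{-1}$ is bounded, and $R=1-[d,K]$ is a chain map of order zero with compact support in
$M$.

An element $u\in\ker D_y$ is smooth, closed and coclosed. So $Ru$ is a cocycle in $A_y$, and it
projects to $u$ because $u-Ru=dKu$. Conversely let $a\in A_y$ be a cocycle orthogonal to $\ker D_y$.
As $D_y$ is elliptic and Fredholm, we have $a=db$ with $b$ smooth. Then $a=d(Rb+Ka)$, and
$Rb+Ka\in A_y$.
\end{proof}

We now compute the class
$$\Sigma\;=\;\ch(\tr_g\ind D)\;\in\;H^*(S,\rat)$$
in two ways. Note that $\tr_g\ind D$ is the index of $D$ with respect to the grading $\Gamma$.

\subsection{Localization on $U(\rr)$}

\begin{prop}\label{source}
We have $\Sigma=\pm\,\psi\Big(\int_{U(\rr)}\ch(P)\,\Ah(U(\rr))\Big)$, with a sign depending only on
$n$.
\end{prop}

\begin{proof}
Let $g_0$ be the involution of $\mathbf S$ obtained from the construction of $g$ when $P^\bullet$ is
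the trivial line bundle. On $\Lambda^{0,r}\otimes\mathcal Hom(P^j_{\sigma y},P^i_y)$ the map $g$ is
the tensor product of $g_0$ with $\varphi\mapsto\bar\varphi^*$, times a sign which depends only on
$n,r,i,j$. Both $g$ and $g_0$ commute with the symbol of $D^0$, so the sign does not depend on $r$.
Therefore $g=g_0\otimes g_1$, where $g_1$ is an even involution of $\sH$ commuting with $T$.

Over $U(\rr)\times S$ the bundle $P^j_{\sigma y}$ is the conjugate of $P^j_y$. So the metric gives an
isomorphism $\mathcal Hom(P^j_{\sigma y},P^i_y)\simeq P^i_y\otimes P^j_y$, under which
$\varphi\mapsto\bar\varphi^*$ exchanges the two factors. Multiply this isomorphism by
$(-1)^{j(j-1)/2}$ and put $t=\delta+\delta^*$. For $u\in P^i$ and $w\in P^j$ we then have
$$T(u\otimes w)=tu\otimes w+(-1)^iu\otimes tw,\qquad\quad
g_1(u\otimes w)=\rho(i,j)\,(-1)^{ij}\,w\otimes u,$$
where the signs $\rho(i,j)$ do not depend on the complex.

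The Koszul exchange $u\otimes w\mapsto(-1)^{ij}w\otimes u$ commutes with $T$. So does $g_1$, for
every real complex $P^\bullet$, since Proposition \ref{herm} uses no hypothesis on $P$. Hence $\rho$
is constant, and $\rho(0,0)=1$. Thus $[\sH,T]$ restricts on $U(\rr)\times S$ to the equivariant
tensor square of $[P]$. By Atiyah's description of the Adams operations in relative $K$-theory
\cite[\S2]{At}, we obtain
$$\tr_{g_1}[\sH,T]\;=\;\psi^2[P].$$

At a real point $x$, a positively oriented orthonormal basis of $T_xU(\rr)$ identifies
$(T_xM,\sigma,\Omega_U)$ with $\rc^n$, its conjugation, and a positive multiple of its standard
volume form. So the orientations of $U(\rr)$ given by $g_0$ and by $\Omega_U$ differ by a sign
depending only on $n$. The normal bundle is isomorphic to the tangent bundle, and
$$\prod_{j=1}^l\frac{x_j/2}{\sinh(x_j/2)}\cdot\frac1{2\cosh(x_j/2)}\;=\;2^{-l}\,\psi\Ah(U(\rr)).$$
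Theorem \ref{index} now gives $\Sigma=\pm2^{-l}\int_{U(\rr)}\psi\big(\ch(P)\Ah(U(\rr))\big)$.
Integration lowers degrees by $2l$, and the claim follows.
\end{proof}

\subsection{Localization on $V(\rr)$}

\begin{prop}\label{target}
Let $j_C:C\to V(\rc)$ be the inclusions of the components of $V(\rr)$. There are signs $\epsilon_C$,
independent of $S$, such that on the interior of $S$
$$\Sigma\;=\;\sum_C\epsilon_C\;\psi\big(j_{C*}\Ah(C)^{-1}\big).$$
\end{prop}

\begin{proof}
By $(H_1)$ and Proposition \ref{kernel}, the operator $D_y$ is invertible if $y$ is not real. By
$(H_2)$, the kernels along a component $C$ form the bundle $H=\Lambda^*(TC\otimes\rc)$. So the index
for the grading $\Gamma$ is supported on $V(\rr)$. Near $C$ it is represented by the restriction of
$D$ to the $\Gamma$-graded bundle of eigenspaces with small eigenvalues, which extends $H$.

We compute this restriction to first order. Let $y\in C$ and $v\in T_yC$, and move $y$ in the normal
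direction $\sqrt{-1}\,v$. Then $\sigma y$ moves in the direction $-\sqrt{-1}\,v$. The derivative of
the total differential of the Dolbeault complex of $P_y$ represents the Kodaira--Spencer class, up to
a fixed sign which we ignore. Hence the derivative of $d$ acts on $H_y=\Ext^*(P_y,P_y)$ by
$$a\;\longmapsto\;\kappa(\sqrt{-1}\,v)\,a-(-1)^{\deg a}\,a\,\kappa(-\sqrt{-1}\,v)
\;=\;2\sqrt{-1}\,v\wedge a,$$
where we used $(H_2)$. Call this operator $d_v$. By first order perturbation theory the restriction
of $D$ is $d_v+d_v^*+O(|v|^2)$. The Koszul complex $(H_y,d_v)$ is exact for $v\neq0$, so the linear
term is invertible and the error term can be removed by a homotopy. The contribution of $C$ is
therefore the class $[H,\Gamma,d_v+d_v^*]$ on its normal bundle $TC$.

Next we identify this class. The map $\kappa$ is defined over $\rr$, so $a\mapsto\bar a$ induces the
usual conjugation of $H$. Thus on $H$ we have $h(a,b)=e_k\,\lambda(\bar a\wedge b)$ for a linear form
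$\lambda$ on $\Lambda^n(TC\otimes\rc)$. As $h$ is Hermitian and nondegenerate on $H$, the form
$\lambda$ is a real volume form on $C$.

The inner products on $H$ for which $h$ is represented by an involution form a contractible space.
For each of them $d_v+d_v^*$ anticommutes with the involution and is invertible for $v\neq0$. So we
may use the inner product of a Riemannian metric on $C$ with volume form $\lambda$. Then
$\Gamma=(-1)^l\sqrt{-1}^{\,l+k(k-1)}*$ in degree $k$, and
$d_v+d_v^*=2\sqrt{-1}\,(v\wedge{}-\iota_v)$. Up to sign, this is the symbol class of the signature
operator of $C$. By \cite[\S6]{AS3} its Chern character contributes
$$\pm\,j_{C*}\prod_{j=1}^l\frac{e^{x_j}-e^{-x_j}}{x_j}\;=\;\pm\,2^l\,j_{C*}\big(\psi\Ah(C)^{-1}\big)
\;=\;\pm\,\psi\big(j_{C*}\Ah(C)^{-1}\big).$$
The sign depends only on $n$ and on the sign of $\lambda/\Omega_V$ along $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{signed}]
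Take $S$ so large that $H^*(V(\rc),\rat)$ injects into the cohomology of its interior. As $\psi$ is
invertible, Propositions \ref{source} and \ref{target} give, after possibly changing all the signs,
$$\int_{U(\rr)}\ch(P)\,\Ah(U(\rr))\;=\;\sum_C\epsilon_C\;j_{C*}\Ah(C)^{-1}.$$
Now multiply by $\sqrt{\td(V)}$ and apply \eqref{todd} to $U$ and to $V$.
\end{proof}

\section{Comparing volumes}

We now pair the identity of Theorem \ref{signed} with the class $[\Omega_V]$.

\begin{prop}\label{period}
Assume Setting \ref{sett}. Then in $H^*_c(U(\rc),\rc)$ we have
$$p_{1*}\Big(\ch(P)\sqrt{\td(U\times V)}\cdot p_2^*[\Omega_V]\Big)\;=\;\pm\,[\Omega_U].$$
\end{prop}

\begin{proof}
The class $\ch_j(P)$ is a rational combination of classes of cycles of codimension $j$ supported on
$Z$. Hence $\eta_j=p_{1*}(\ch_j(P)\cdot p_2^*[\Omega_V])$ lies in $F^jH_c^{2j-n}(U(\rc))$. By
\S\ref{volume} it vanishes unless $j=n$. Since $F^{n+1}=0$, Chern classes of positive degree kill
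both $[\Omega_V]$ and $\eta_n$. So the left hand side equals $\eta_n\in F^nH^n_c(U(\rc))$, and it is
enough to compute its image in $H^n(U(\rc),\rc)$.

For this we extend $P$ by zero to $U\times\overline V$, which is possible as $Z$ is proper over $U$.
Represent $\ch_n(P)$ by a Chern--Weil form of type $(n,n)$. The integral of
$\ch_n(P)\wedge\Omega_V$ over $\overline V(\rc)$ is a closed $(n,0)$-form on $U(\rc)$. Its value at a
point $x$ depends only on the Dolbeault class of $\ch_n(P)$. This class is
$\pm(2\pi\sqrt{-1})^{-n}\str({\rm At}(P)^n)/n!$, and the component of the Atiyah class ${\rm At}(P)$
along $U$ restricts to the Kodaira--Spencer map at $x$ (see \cite{BF}). The Serre trace is
$\pm(2\pi\sqrt{-1})^{-n}\int\str$. So the value of our form on $v_1,\dots,v_n\in T_xU$ is
$$\pm\,\frac1{n!}\sum_{\pi\in\mathfrak S_n}{\rm sgn}(\pi)\,
\Tr\big(\Omega_V\,\kappa(v_{\pi(1)})\cdots\kappa(v_{\pi(n)})\big),$$
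with a sign depending only on $n$. By $(H_3)$ the form is $\pm\Omega_U$.
\end{proof}

\begin{cor}\label{ineq}
Assume Setting \ref{sett}, and let $\epsilon_C$ be the signs of Theorem \ref{signed}. Then
$$\int_{U(\rr)}|\Omega_U|\;=\;\Big|\sum_C\epsilon_C\int_C|\Omega_V|\,\Big|
\;\leq\;\int_{V(\rr)}|\Omega_V|,$$
and equality holds if and only if all the $\epsilon_C$ are equal.
\end{cor}

\begin{proof}
By the projection formula and Proposition \ref{period} we have
$\langle\Phi^H([U(\rr)]),[\Omega_V]\rangle=\pm\langle[U(\rr)],[\Omega_U]\rangle$. Apply Theorem
\ref{signed} and \eqref{pairing}.
\end{proof}

\section{Canonical covers}

We return to an equivalence $\Phi:\rd(X)\to\rd(Y)$ of smooth projective real varieties, with kernel
$P$. Fix a nonzero form $s\in H^0(X,\omega_X^m)$, and let $X_s$ and $Y_{s'}$ be the loci where $s$
and $s'$ do not vanish. Their \emph{canonical covers} are the $\mu_m$-torsors
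$$U=\{\xi\in\omega_{X_s}\;|\;\xi^m=s\}\longrightarrow X_s,\qquad\quad
V=\{\xi\in\omega_{Y_{s'}}\;|\;\xi^m=s'\}\longrightarrow Y_{s'}.$$
We denote both projections by $\pi$. The tautological form $\Omega_U$ satisfies $\Omega_U^m=\pi^*s$.
It is therefore regular on any smooth compactification of $U$ which maps to $X$, so it is a finite
volume form. The same holds for $\Omega_V$.

\begin{prop}\label{lift}
There is an object $Q\in\rd(U\times V)$ such that $(U,V,Q)$ is as in Setting \ref{sett}.
\end{prop}

\begin{proof}
Restrict \eqref{sprime} to a point $(x,y)$ of the support of $P$. We find that $s(x)=0$ if and only
if $s'(y)=0$. Hence the pull-back $P'$ of $P$ to $U\times V$ has support proper over both factors.

Consider the automorphism $\tau=\Omega_V^{-1}\,\theta\,\Omega_U$ of $P'$. By \eqref{sprime} we have
$\tau^m=1$. Let $Q$ be the direct summand of $P'$ cut out by the real idempotent
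$\frac1m\sum_{i=0}^{m-1}\tau^i$.

Over $\rc$ the object $P'$ is the sum of the $m$ eigenobjects of $\tau$. A deck transformation
$\zeta\in\mu_m$ of either cover multiplies $\tau$ by $\zeta^{\pm1}$. So each of the two deck groups
permutes the eigenobjects simply transitively. It follows that the projection $P'\to Q$ induces
isomorphisms
$$(1\times\pi)^*P\;\simeq\;(\pi\times1)_*Q\qquad\mbox{and}\qquad
(\pi\times1)^*P\;\simeq\;(1\times\pi)_*Q,$$
as one checks after pulling back to $U\times V$. It also follows that
$\pi^*P_z\simeq\bigoplus_{\pi(y')=z}Q_{y'}$ for $z\in Y_{s'}(\rc)$.

For $y\in V(\rc)$ we thus have $P_{\pi(y)}\simeq\pi_*Q_y$, and adjunction gives
$$\Ext^*(P_z,P_{\pi(y)})\;\simeq\;\bigoplus_{\pi(y')=z}\Ext^*(Q_{y'},Q_y).$$
By \S\ref{KS} the left side vanishes unless $z=\pi(y)$, in which case it is the exterior algebra on
the Kodaira--Spencer classes. The homomorphism of algebras
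$\pi_*:\Ext^*(Q_y,Q_y)\to\Ext^*(P_{\pi(y)},P_{\pi(y)})$ respects these classes, so it is surjective.
Comparing dimensions, we see that it is bijective and that the other summands vanish. This proves
$(H_1)$ and $(H_2)$.

Finally let $\xi\in U(\rc)$ lie over $x$. Since $\tau=1$ on $Q$, the isomorphism
$\pi_*Q_\xi\simeq P_x$ carries multiplication by $\Omega_V$ to $\theta_x(\xi)$. It respects
Kodaira--Spencer classes, and Serre traces commute with finite \'etale push-forward. So $(H_3)$
follows from \eqref{trace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We may assume $s\neq0$. Replacing $s$ by $s^2$ does not change the two densities. After this change
$U(\rr)\to X_s(\rr)$ and $V(\rr)\to Y_{s'}(\rr)$ are double covers. By Proposition \ref{lift} and
Corollary \ref{ineq} we get
$$2\int_{X(\rr)}|s|^{1/m}\;=\;\int_{U(\rr)}|\Omega_U|\;\leq\;\int_{V(\rr)}|\Omega_V|
\;=\;2\int_{Y(\rr)}|s'|^{1/m}.$$
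The same argument applied to $\Phi^{-1}$ and $s'$ gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Take $m=1$ and let $s$ be a volume form, so that $U=X$, $V=Y$ and $Q=P$. By Theorem \ref{main2} the
inequality of Corollary \ref{ineq} is an equality. Hence all the signs in Theorem \ref{signed} are
equal.
\end{proof}

Let $s_0,\dots,s_N\in H^0(X,\omega_X^m)$ be forms which are not all zero. They define a finite measure
$\mu_X=(\sum s_i^2)^{1/2m}$ on $X(\rr)$ and, outside a set of measure zero, a map
$f_X:X(\rr)\to\rp^N(\rr)$. Define $\mu_Y$ and $f_Y$ in the same way from the forms $s_i'$.

\begin{cor}\label{measure}
The measures $f_{X*}\mu_X$ and $f_{Y*}\mu_Y$ on $\rp^N(\rr)$ coincide.
\end{cor}

\begin{proof}
Put $G=\sum t_i^2$, and let $R(t_0,\dots,t_N)$ be a real homogeneous polynomial of degree $2k>0$.
Apply Theorem \ref{main2} to the form $(G^k+\varepsilon R)(s_0,\dots,s_N)$. For small $\varepsilon$
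it says that the function $(1+\varepsilon R/G^k)^{1/2km}$ has the same integral for the two measures.
Differentiating at $\varepsilon=0$, we get the same for $R/G^k$. By the Stone--Weierstrass theorem
these functions are dense among the continuous functions on $\rp^N(\rr)$.
\end{proof}

\section{Equivalences commuting with Frobenius}

\begin{proof}[Proof of Theorem \ref{main3}]
Suppose that $\Phi\circ\Fr_X^*\simeq\Fr_Y^*\circ\,\Phi$. Taking right adjoints, we get
$\Phi\circ\Fr_{X*}\simeq\Fr_{Y*}\circ\,\Phi$. Let $x$ be a closed point of $X$ and put
$E=\Phi(\sO_x)$. The residue field of $x$ is perfect, so $\Fr_{X*}\sO_x\simeq\sO_x$, and hence
$\Fr_{Y*}E\simeq E$. As $\Fr_{Y*}$ is exact, each cohomology sheaf of $E$ is isomorphic to its own
push-forward.

At the generic point of a $d$-dimensional component of the support of a sheaf, $\Fr_{Y*}$ multiplies
the length by $q^d$. So $E$ has zero-dimensional support. Moreover $\Ext^{<0}(E,E)=0$ and
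$\Hom(E,E)$ is a field. By \cite[Lemma 4.5]{Huy}, $E$ is a shift of the structure sheaf of a closed
point.

Thus over $\overline{\rf}_q$ the equivalence sends skyscraper sheaves to shifts of skyscraper
sheaves. By \cite[Corollaries 5.23 and 6.14]{Huy} its kernel is, up to shift, a line bundle on the
graph of an isomorphism. This description descends to $\rf_q$, because the kernel is defined there.
So $\Phi\simeq f_*(-)\otimes L$ up to shift. Finally $\Fr_Y^*L\simeq L^q$, so a functor of this form
commutes with $\Fr^*$ if and only if $L^{q}\simeq L$.
\end{proof}

\end{document}
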